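\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Spanning trees with many leaves: a short proof of Karpov's bound
in terms of vertices of degree~3 and at least~4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\renewcommand*{\proofname}{\bf Proof}
\def\N{{\rm N}}
\def\q#1.{\smallskip{\bf #1.}}

\begin{document}
\maketitle

\centerline{\sc Abstract}
\smallskip

Let a connected graph on two or more vertices have $s$ vertices of degree~3
and $t$ vertices of degree at least~4. Karpov proved that one of its spanning
trees has at least $\frac25t+\frac15s+2$ leaves, unless the graph is one of
three 4-regular exceptions, for which the bound holds with $\frac85$ in place
of~2. We give a short self-contained proof of the whole theorem, including the
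list of exceptions. One lemma on the growth of a tree and a few parity
arguments replace the reduction rules and the tables of steps of the original
proof.

\section{Introduction. Basic notations}

All graphs are finite and simple. A graph $G$ has vertex set $V(G)$ and
$v(G)$ vertices. We write $d(x)$ for the degree of a vertex~$x$ and $\N(x)$
for the set of its neighbors, and put $\N[x]=\N(x)\cup\{x\}$. For
$W\subset V(G)$, let $d_W(x)=|\N(x)\cap W|$, and let $G(W)$ be the subgraph
induced on~$W$.

\begin{defin}
If $G$ is connected, $u(G)$ is the largest number of leaves that a spanning
tree of $G$ can have.
\end{defin}

Kleitman and West~\cite{KW} showed that $u(G)\ge\frac14v(G)+2$ if all degrees
are at least~3, and that $u(G)\ge\frac25v(G)+\frac85$ if all degrees are at
least~4. They also showed that $\frac85$ can be replaced by~2 unless $G$ is
4-regular with every edge in a triangle. Griggs and Wu~\cite{GW} treated
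minimum degrees 4 and~5; for recent work on larger minimum degree
see~\cite{J}. For an arbitrary connected graph with $s$ vertices of degree~3
and $t$ vertices of degree at least~4, Gravin~\cite{Gr} obtained
$u(G)\ge\frac25t+\frac2{15}s$. The sharp bound of this form is due to
Karpov~\cite{K}.

Three graphs play a special role in his theorem. Two of them are the squares
$C_6^2$ and $C_8^2$ of the cycles of lengths 6 and~8. The third, $G_8$, has
vertices $a_1,a_2,r_1,r_2,r_3,b_1,b_2,b_3$. Its edges are $a_1a_2$, all
$a_ir_j$, and all $r_ib_j$ and $b_ib_j$ with $i\ne j$.

\begin{thm}[Karpov~\cite{K}]
\label{main}
Suppose that $G$ is connected, $v(G)\ge2$, and $G$ has $s$ vertices of
degree~$3$ and $t$ vertices of degree at least~$4$. Define $\alpha(G)$ by
$$u(G)=\tfrac25t+\tfrac15s+\alpha(G).$$
Then $\alpha(G)\ge\frac85$. If $G$ is none of $C_6^2$, $C_8^2$, $G_8$, then
$\alpha(G)\ge2$.
\end{thm}

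The proof in~\cite{K} is the only one known to us. It uses two reduction rules,
about forty kinds of steps, whose parameters are kept in three tables, and
seven cases for the beginning of the construction. It also quotes the bound
for cubic graphs and a classification theorem for 4-connected graphs. The
proof below uses one operation, the expansion of a leaf, and quotes no results.

Several ingredients are borrowed. The method of dead leaves comes
from~\cite{GKS,KW,GW}, and our potential is the function $\alpha'$
of~\cite{K} multiplied by~15. Two further ideas are Karpov's: applying
induction to the part of the graph which the tree has not reached (his
step~Z4), and starting the construction again from a vertex adjacent to the
tree (his Lemma~3).

The main simplification is Lemma~\ref{open}: whenever some leaf has two
neighbors outside the tree, the potential can be raised by~3. Its proof looks
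only at the last of a series of expansions, so the series itself need not be
described. The lemma serves both to extend a tree and to choose the first one.
We also use that the final potential is a multiple of~3, so that it is enough
to reach 28 instead of~30. The remaining cases are settled by the parity of
the number of alive leaves.

\section{Proof of theorem 1}

We use induction on the number of vertices. Fix a connected graph $G$ with
$v(G)\ge2$, and assume the theorem for graphs with fewer vertices.

\begin{defin}
The {\it cost} $c(x)$ of a vertex $x$ is 6 if $d(x)\ge4$, is 3 if $d(x)=3$,
and is 0 otherwise. The cost $c(U)$ of a set $U\subset V(G)$ is the sum of the
costs of its vertices. For a graph $H$, we write $c(H)$ for the total cost of
its vertices, with degrees taken in~$H$.
\end{defin}

Thus $15\alpha(G)=15u(G)-c(G)$ is an integer divisible by~3.

\subsection{Dead vertices method. General description}

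\begin{defin}
A {\it core} is a nonempty set $D\subset V(G)$ such that $G(D)$ is connected.
Given a core $D$, put
$$X=\bigcup_{v\in D}\N[v],\qquad W=V(G)\setminus X.$$
The vertices of $X\setminus D$ are the {\it leaves} of $D$. For a leaf $v$,
put $Q(v)=\N(v)\cap W$. The leaf is {\it dead} if $Q(v)=\varnothing$ and
{\it alive} otherwise. It is a {\it fork} if $|Q(v)|\ge2$. A core is
{\it open} if it has a fork, and {\it closed} otherwise.

If $D$ has $\ell$ leaves, of which $a$ are alive and $b$ are dead, its
{\it potential} is
$$\Phi(D)=13\ell+2b-c(X)=15\ell-2a-c(X).$$
\end{defin}

Take a spanning tree of $G(D)$ and join every leaf of $D$ to one of its
neighbors in~$D$. This gives a tree on $X$ with at least $\ell$ leaves, which
we call the {\it tree of}~$D$.

To {\it expand} an alive leaf $v$ is to replace $D$ by $D\cup\{v\}$. The
vertices of $Q(v)$ are then {\it added} to $X$ as leaves, and dead leaves stay
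dead. A leaf, old or new, which becomes dead is said to be {\it killed}. The
change of the potential is called the {\it profit}. If $m=|Q(v)|$ and
$\Delta b$ leaves are killed, the profit is
\begin{equation}
\label{exp}
13(m-1)-c(Q(v))+2\Delta b\ \ge\ 7m-13+2\Delta b.
\end{equation}
In particular, expanding a fork has profit at least~1, and at least~8 if
$m\ge3$.

Now let $D$ be closed. A vertex $x\in W$ is a {\it boundary vertex} if the set
$P(x)=\N(x)\cap X$ is nonempty. These sets partition the set of alive leaves.
To {\it absorb} $x$ is to expand a leaf from $P(x)$. This adds only $x$,
preserves $\ell$ and kills the other leaves of $P(x)$. Its profit is
\begin{equation}
\label{abs}
2|P(x)|-c(x)\ \text{ if } d_W(x)=0,\qquad
2|P(x)|-2-c(x)\ \text{ otherwise.}
\end{equation}

When several expansions are made in succession, the symbols $X,W,P,Q$ keep
referring to the core $D$ from which we started.

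\subsection{Steps of the construction}

\begin{lem}
\label{open}
Every open core $D$ is contained in a core $D'$ with $\Phi(D')\ge\Phi(D)+3$.
\end{lem}

\begin{proof}
Let $D$ be a counterexample of the largest size, and let $v$ be any of its
forks. Expanding $v$ has positive profit, so $D\cup\{v\}$ is closed by the
choice of~$D$. The profit is at most~2, so~\eqref{exp} gives $m=2$,
$c(Q(v))=12$ and $\Delta b=0$. Hence every fork $v$ of $D$ has the following
property.

\smallskip
\noindent$(*)$ {\it The set $Q(v)$ consists of two vertices of degree at
least~$4$. Each of them, and each alive leaf of $D$ other than $v$, has exactly
one neighbor in $W\setminus Q(v)$.}
\smallskip

Fix a fork $v$, and let $Q(v)=\{p,q\}$. By $(*)$ we have $d_W(p)\le2$, so $p$
is adjacent to a leaf $v'\ne v$. Again by $(*)$, this leaf is a fork, and
$Q(v')=\{p,r\}$ with $r\notin\{p,q\}$. In the same way there is a fork $v''$
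with $Q(v'')=\{q,r'\}$ and $r'\notin\{p,q\}$. As $v''$ has only one neighbor in
$W\setminus Q(v')$, we get $r'=r$.

Suppose that a leaf $z\ne v',v''$ is adjacent to $r$. Then $z\ne v$, so $Q(z)$
has exactly one element outside each of the pairs $\{p,q\}$, $\{p,r\}$,
$\{q,r\}$. This forces $Q(z)=\{p,q,r\}$, contrary to $(*)$ for the fork~$z$.
Therefore $r$ has only two neighbors in $X$, and $d_W(r)\ge2$. But $r$ has
exactly one neighbor in $W\setminus\{p,r\}$ and exactly one in
$W\setminus\{q,r\}$. It follows that $\N(r)=\{v',v'',p,q\}$.

All four neighbors of $r$ are leaves of the closed core $D\cup\{v\}$.
Expanding $v$ and then absorbing $r$ has total profit $1+(8-6)=3$, a
contradiction.
\end{proof}

\begin{lem}
\label{pass}
Let $x$ be a boundary vertex of a closed core $D$, with $d_W(x)\ge2$. Then
there is a core $D'\supsetneq D$ with $\Phi(D')\ge\Phi(D)$. If $d(x)=3$, the
inequality can be made strict.
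\end{lem}

\begin{proof}
Absorb $x$ and then expand it. If $d_W(x)\ge3$, the total profit is at least
$-6+8>0$. So let $x$ have exactly two neighbors $y_1,y_2$ in~$W$.
By~\eqref{abs}, the absorption has profit $-3$ if $d(x)=3$, and at least $-4$
otherwise. It is therefore enough to gain~4 after the absorption.

If the core obtained by expanding $x$ is open, this expansion and
Lemma~\ref{open} give at least $1+3$. Suppose that it is closed. Then
$d_W(y_i)\le3$ for $i=1,2$. So either $c(y_i)\le3$, or $P(y_i)$ is nonempty and
its leaves are killed by the expansion of~$x$. The sets $P(y_1)$ and $P(y_2)$
are disjoint. By~\eqref{exp}, the expansion of $x$ has profit at least $1+2+2$.
\end{proof}

\begin{lem}
\label{ext}
Every core $D$ satisfies $\Phi(D)\le15\alpha(G)$.
\end{lem}

\begin{proof}
Among the cores of maximum potential, take one of the largest size; it suffices
to consider this core~$D$. By Lemma~\ref{open} it is closed. By
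Lemma~\ref{pass}, every boundary vertex $x$ has $d_W(x)\le1$. Hence
$|P(x)|\ge d(x)-1$, and so $c(x)\le2|P(x)|$. The other vertices of $W$ have the
same degree in $G(W)$ as in~$G$. Since the numbers $|P(x)|$ sum to $a$,
$$c(W)\le c(G(W))+2a.$$

Let $H$ be a component of $G(W)$. It contains a boundary vertex, whose degree in
$H$ is at most~1, so $H$ is not one of the three exceptions. If $v(H)\ge2$,
then by induction $H$ has a spanning tree with at least $c(H)/15+2$ leaves.
Joining this tree to the tree of $D$ by one edge destroys at most two leaves.
If $v(H)=1$, then $c(H)=0$, and attaching $H$ does not reduce the number of
leaves. After attaching all components we obtain
$$15u(G)\ge15\ell+c(G(W))\ge15\ell-2a+c(W)=\Phi(D)+c(G).\qedhere$$
\end{proof}

\subsection{Beginning of the construction and estimation of $\alpha$}

{\it For the rest of the proof, assume that $\alpha(G)<2$.} Since
$15\alpha(G)$ is a multiple of~3, Lemmas~\ref{ext} and~\ref{open} give
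\begin{equation}
\label{cap}
\Phi(D)\le27\ \text{ for every core},\qquad
\Phi(D)\le24\ \text{ for every open core}.
\end{equation}
A core with one vertex is called a {\it star}. Its potential is
$$\Phi(\{v\})=13d(v)+2b-c(\N[v])\ge7d(v)-6.$$

\begin{lem}
\label{reg}
The graph $G$ is $4$-regular, and each of its edges lies in a triangle. Every
boundary vertex $x$ of a closed core has $|P(x)|\in\{2,4\}$.
\end{lem}

\begin{proof}
A star at a vertex of degree at least~5 has potential at least~29. If all
degrees are at most~2, then $\alpha(G)=u(G)\ge2$. So the maximum degree is 3
or~4.

\q1. {\it An edge $vw$ with $d(v)=4$ lies in a triangle.}

Suppose not. If $d(w)\le2$, then $\Phi(\{v\})\ge28$. If $d(w)=3$, then
$\Phi(\{v\})\ge25$ and $w$ is a fork. If $d(w)=4$, then expanding $w$ gives
$\Phi(\{v,w\})\ge22+8$. Each case contradicts~\eqref{cap}.

\q2. {\it If $x$ is a boundary vertex of a closed core and $d(x)=4$, then
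$|P(x)|\in\{2,4\}$.}

As the core is closed, no edge joins $P(x)$ to $\N(x)\cap W$. By item~1,
neither of these two sets can consist of a single vertex.

\q3. {\it No core has $\Phi=27$ and $a$ odd.}

Otherwise take such a core of the largest size. It is closed by~\eqref{cap}, so
some boundary vertex $x$ has $|P(x)|$ odd. By item~2, $d(x)\le3$. If
$d_W(x)=0$, then absorbing $x$ raises the potential, by~\eqref{abs}. If
$d_W(x)=2$, then Lemma~\ref{pass} raises it. Both are impossible
by~\eqref{cap}. If $d_W(x)=1$, then $|P(x)|=1$ and $c(x)=0$. Absorbing $x$
then gives a larger core with the same $\Phi$ and $a$, which is impossible too.

\q4. {\it The graph $G$ is $4$-regular.}

If the maximum degree is~3, a star at a vertex of degree~3 has
$\Phi\ge27+2b$. Hence $\Phi=27$, $b=0$ and $a=3$, contrary to item~3.

So if $G$ is not 4-regular, some vertex $v$ of degree~4 has a neighbor of
smaller degree. Then $c(\N[v])\le27$ and $\Phi(\{v\})=52+2b-c(\N[v])\ge25$.
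By~\eqref{cap}, this star is closed, $c(\N[v])=27$ and $b\le1$. The degrees of
the vertices of $\N[v]$ are thus $4,4,4,4,3$, so an odd number of edges leave
$\N[v]$. This number is $a=4-b$. Hence $b=1$, $a=3$ and $\Phi=27$, again
contrary to item~3.
\end{proof}

Lemma~\ref{reg} has three consequences.

\smallskip
$1^\circ$ A closed core has an even number of alive leaves.

$2^\circ$ A leaf lies in a triangle with a vertex of the core, so it has at most
two neighbors in~$W$. Hence, if $k$ forks are expanded in succession and $h$
leaves are killed in all, then $\Phi$ grows by $k+2h$ and $a$ changes by $k-h$.

$3^\circ$ Call a boundary vertex $x$ of a closed core a {\it gate} if
$|P(x)|=2$. Then $G(\N(x))$ consists of two disjoint edges, one in $X$ and one
in~$W$. In particular, the star $\{x\}$ is open. A boundary vertex which is not
a gate has no neighbor in~$W$.

\begin{lem}
\label{gate}
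A closed core $D$ with $\Phi(D)\ge24$ has no gate.
\end{lem}

\begin{proof}
Let $x$ be a gate, with neighbors $v_1,v_2\in X$ and $y_1,y_2\in W$. Absorb
$x$. This lowers $\Phi$ by~4 and $a$ by~1. Then expand forks, beginning with
$x$, until the core is closed. All these forks lie in $W$, because a vertex of
$X$ has at most one neighbor in~$W$. Suppose that $k\ge1$ forks are expanded,
and that these $k$ expansions add the set $Y$ and kill $h$ leaves.
By $1^\circ$ and~$2^\circ$, the number $k+h$ is odd, and the final potential is
at least $20+k+2h$. If $h\ge3$, this is at least~28, since parity excludes
$(k,h)=(1,3)$. Hence $h\le2$.

We claim that {\it no vertex of $Y$ has a neighbor in $X$}. Indeed, let $x'$ be
such a vertex, added by the expansion of $f\in W$. By~$3^\circ$, it is a gate
of $D$, and its second neighbor in $W$ is adjacent to~$f$. So this expansion
kills $x'$ and both leaves of $P(x')$, contrary to $h\le2$.

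In particular, each of $y_1,y_2$ has two neighbors in
$W\setminus\{x,y_1,y_2\}$. So $k\ge2$, and the expansion of $x$ kills no leaf.

Now start again, from the core $\{x,v_1\}$. It has five leaves: $y_1$, $y_2$ and
three vertices of~$X$. Its potential is $65+2b-42=23+2b$, and $y_1$ is a fork.
By~\eqref{cap}, $b=0$ and $a=5$. Repeat the last $k-1$ expansions made above.
In both constructions the part of $W$ reached before these expansions is
$\{x,y_1,y_2\}$, and no edge joins $Y$ to~$X$. Therefore the expansions add the
same vertices and kill the same $h$ leaves as before. We arrive at a core with
$$\Phi=23+(k-1)+2h,\qquad a=5+(k-1)-h.$$
The number $(k-1)+h$ is even and positive. Hence $\Phi\ge25$ and $a$ is odd.
By~$1^\circ$ this core is open, which contradicts~\eqref{cap}.
\end{proof}

\begin{lem}
\label{small}
Either $v(G)=6$ and $u(G)\ge4$, or $v(G)=8$ and $u(G)\ge5$. In particular,
$\alpha(G)\ge\frac85$.
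\end{lem}

\begin{proof}
Take a star, an open one if there is any, and expand forks until the core is
closed. Let $D$ be the resulting core and $k$ the number of expansions. For
this core,
$$|X|=5+2k,\qquad \ell=4+k,\qquad a=4+k-b,\qquad \Phi(D)=22+k+2b.$$
If $k=0$, then all stars are closed, so $D$ has no gate by~$3^\circ$. If
$k\ge1$, then $\Phi(D)\ge24$ because $k+b$ is even, so $D$ has no gate by
Lemma~\ref{gate}.

Thus no boundary vertex has a neighbor in~$W$. As $G$ is connected, all
vertices of $W$ are boundary vertices, and $a=4w$, where $w=|W|$. Attaching
them to the tree of $D$ shows that $u(G)\ge4+k$, while $v(G)=5+2k+w$. Now
$\alpha(G)<2$ gives $k<2w$. Hence $4w=a\le4+k<4+2w$, so $w=1$ and
$k\in\{0,1\}$.
\end{proof}

\subsection{The exceptional graphs}

It remains to identify $G$. Let $H$ be its complement. If $v(G)=6$, then $H$ is
a perfect matching, and $G=C_6^2$.

Let $v(G)=8$, so that $H$ is cubic. If $x,y$ are distinct and not adjacent in
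$H$, they lie in a triangle $xyz$ of~$G$. In $H$, each of $x,y$ then has three
neighbors among the five vertices other than $x,y,z$, so they have a common
neighbor. Thus $H$ has diameter~2. In the two cases below, adjacency refers
to~$H$.

\q1. {\it The graph $H$ has a triangle $r_1r_2r_3$.}

Let $b_i$ be the third neighbor of~$r_i$. Every vertex is within distance~2 of
$r_i$, so $V(H)$ consists of $r_1,r_2,r_3,b_1,b_2,b_3$ and the two neighbors of
$b_i$ other than~$r_i$. These eight vertices must be distinct. So $b_1,b_2,b_3$
are all adjacent to the two remaining vertices $a_1,a_2$. This accounts for all
edges of $H$, and $G=G_8$.

\q2. {\it The graph $H$ has no triangle.}

Fix a vertex~$v$. The four vertices at distance~2 from $v$ have degree sum~12
and send six edges to the neighbors of $v$, so two of them are adjacent. This
gives a cycle $z_0z_1z_2z_3z_4$, which has no chord. Five edges leave the cycle,
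so the other three vertices span two edges and form a path. Let the middle
vertex of the path be adjacent to~$z_0$. Each end of the path has two
nonadjacent neighbors on the cycle, and these pairs can only be $\{z_1,z_3\}$
and $\{z_2,z_4\}$. So $H$ is unique up to isomorphism. The graph $C_8^2$ is
4-regular, has every edge in a triangle, and has a triangle-free complement.
Hence $G=C_8^2$.

\smallskip
Together with Lemma~\ref{small}, this proves Theorem~\ref{main}.\qed

\section{Extremal examples}

For completeness we check that the theorem is sharp, using the examples
of~\cite{K}. The non-leaves of a spanning tree on at least three vertices
induce a connected subgraph, and every other vertex is adjacent to one of them.

No vertex of $C_6^2$ is adjacent to all others, so $u(C_6^2)\le4$. In $C_8^2$
and $G_8$ every edge $xy$ lies in a triangle, so $|\N[x]\cup\N[y]|\le7$ and
$u\le5$. By Theorem~\ref{main} these are equalities, that is,
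$\alpha(C_6^2)=\frac85$ and $\alpha(C_8^2)=\alpha(G_8)=\frac95$.

For $n\ge2$, arrange $4n$ disjoint cliques in a circle, with the sizes
$1,2,2,1$ repeated $n$ times. Join every two consecutive cliques by all
possible edges. This is Karpov's graph $H_n$; it has $s=2n$ and $t=4n$. The
cliques that contain non-leaves of a given spanning tree are consecutive. At
most two cliques are missed, since the middle one of three consecutive missed
cliques would have no adjacent non-leaf. Hence
$$u(H_n)\le6n-(4n-2)=2n+2=\tfrac25t+\tfrac15s+2,$$
and $\alpha(H_n)=2$ for every $n\ge2$.

\end{document}
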